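\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Def}{\mathrel{\overset{\Delta}{=}}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\rel}[1]{\llparenthesis#1\rrparenthesis}
\newcommand{\allr}{\forall^{\mathrm r}}
\newcommand{\PA}{\mathit{PA}^\omega}
\newcommand{\FC}{\mathit{FC}^\omega}
\newcommand{\FCw}{\mathit{FC}^\approx}
\newcommand{\ax}[1]{(\mathrm{#1})}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\Bo}{|\bot|}
\newcommand{\pole}{{\bot\mkern-11mu\bot}}
\newcommand{\NN}{\mathbb N}
\newcommand{\st}{\pr{st}}
\newcommand{\ifl}{\pr{if}_{<}}
\newcommand{\ife}{\pr{if}_{=}}
\newcommand{\gen}{\mathbf 1}
\newcommand{\eps}{\mathrel{\varepsilon}}
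\newcommand{\neps}{\mathrel{\not\varepsilon}}
\newcommand{\mE}{\mathrel{\mathrm E}}
\newcommand{\dom}{\operatorname{dom}}

\title{Typed realizability for the full axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, simply typed PCF program that realizes the axiom of choice over an arbitrary domain, in classical logic and uniformly in the formula. It extends Blot's typed realizability interpretation, and its extraction of algorithms from proofs of $\Pi^0_2$ formulas, from dependent choice to full choice and extensionality in all finite types. The same program applies to Krivine's interpretation of set theory in the algebra of bar recursion. We show that the axiom of choice, and indeed every sentence of set theory true in the ground model, is realized there by a closed $\lambda$-term with \texttt{call/cc}. This was known for sentences of analysis, and the known program for the full axiom needs parallelism and fresh variables.
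\end{abstract}

\section*{Introduction}

The computational interpretation of choice in classical logic begins with Spector's bar recursion~\cite{Spector}. Berardi, Bezem and Coquand~\cite{BBC}, Berger and Oliva~\cite{BO} and Berger~\cite{Berger} found variants of it that realize the negative translations of countable and dependent choice. Control operators make the negative translation unnecessary, and Blot~\cite{Blot} used them to define a direct, typed interpretation in models of $\mu$PCF. His main result is that bar recursion realizes dependent choice in this setting, so that programs can be extracted from proofs of $\Pi^0_2$ formulas in classical analysis. Later simply typed interpretations treat second-order comprehension~\cite{Blot22} and a restricted form of Zorn's lemma~\cite{Powell}. Bar recursion builds a choice function one argument at a time, and relies on being able to enumerate or compare the arguments. Neither is possible at higher types.

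The same limit appears in Krivine's untyped realizability for set theory. The axioms of ZF are realized by $\lambda_c$-terms, that is, $\lambda$-terms with \texttt{call/cc}~\cite{KrivineII}. Dependent choice is realized by an additional instruction~\cite{KrivineQuote}, or by bar recursion in suitable algebras~\cite{Streicher,KrivineBar}. In one of these, the BBC algebra, Krivine~\cite{KrivineBar} obtained $\lambda_c$-terms for a well-ordering of $\mathbb R$, for the continuum hypothesis and for all true sentences of analysis. Fontanella and Geoffroy~\cite{FG} realized Zorn's lemma restricted to a given ordinal. Finally, Krivine~\cite{KrivineAC} gave the first program for the full axiom of choice. It uses a parallel instruction, fresh variables and a generic extension, and he expresses the hope for a solution as simple as bar recursion.

In this paper we realize full choice by a sequential program, with no new instruction. Theorem~\ref{choice} gives a PCF term $\pr{choice}$ that performs choice between arbitrary sets, for an arbitrary family of truth values. We use it in two ways. In the typed setting, it yields the extraction result of~\cite{Blot} with dependent choice replaced by choice in all finite types, and for $\Pi^0_2$ formulas extensionality may be added (Theorem~\ref{extraction}). This takes us from the strength of second-order arithmetic to that of higher-order arithmetic. In the BBC algebra, with Krivine's interpretation unchanged, it shows that every sentence of set theory true in the ground model is realized by a closed $\lambda_c$-term (Theorem~\ref{zfc}). This covers the axiom of choice. Over a constructible ground model it also covers $V=L$, to which the method of~\cite{KrivineAC} does not apply.

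Two ideas are involved. First, we weaken equality: a realizer of $x\approx y$ is a stream of checks which eventually aborts if $x$ and $y$ differ. Any equation can then be asserted for a limited time. Second, the table built by the program is indexed by a countable family of sets of \emph{realizers}, so the size of the domain of the choice function plays no role. The table is filled by update recursion, with the usual proof by Zorn's lemma~\cite{Berger}. The weak equality is modelled on Krivine's quotient of a realizability model by its canonical ultrafilter~\cite{KrivineStructure}. He proved in~\cite{KrivineBar} that for the BBC algebra this quotient contains every real, and we show that ours contains every set.

\section{Logic}

This section introduces the theory that we want to interpret, then a theory whose axioms will be realized directly, and then a translation from the first to the second. Axioms are understood to be universally closed.

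\subsection{Arithmetic with the full axiom of choice}

We use the multisorted logic of~\cite[Sections 1 and 3.1]{Blot}. The sorts are $\sigma,\tau::=\iota\mid\sigma\to\tau$. Formulas are built from atoms and $\bot$ with $\imp$, $\wedge$ and $\forall$, and $\exists x$ abbreviates $\neg\forall x\neg$. Each predicate is declared positive or negative. The negative formulas are generated from $\bot$ and the negative atoms by $\wedge$, by $\forall$, and by implication from an arbitrary premise. Deduction is that of minimal logic, with classical reasoning available for negative formulas. In particular, an existential hypothesis can be opened whenever the goal is negative.

The theory $\PA$ has constants $\pr s,\pr k,\pr 0,\pr S,\pr{rec}$ and a negative predicate $\neq$ at each sort, with $t=u$ standing for $\neg(t\neq u)$. Its axioms are reflexivity, the defining equations of $\pr s$, $\pr k$ and $\pr{rec}$, the Leibniz scheme $\neg A\imp A\{y/x\}\imp x\neq y$, the axiom $\pr S\,x\neq\pr 0$, and induction. We write $\FC$ for its extension by the following schemes, at all sorts:
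\begin{align*}
\ax{AC}\quad&\forall x^\sigma\exists y^\tau A(x,y)\imp\exists f^{\sigma\to\tau}\forall x^\sigma A(x,f\,x),\\
\ax{ext}\quad&\forall x^\sigma(f\,x=g\,x)\imp f=g.
\end{align*}
Dependent choice follows from $\ax{AC}$ by iterating a choice function with $\pr{rec}$.

\subsection{A theory of weak equality}

The signature of $\FCw$ has the same constants, a positive predicate $\approx$ at each sort, and the positive relativization predicate $\rel{t^\iota}$ of~\cite{Blot}. It may contain any further predicates. We write $\allr x\,A$ for $\forall x(\rel x\imp A)$, and we define
\[
\rel{f^{\sigma\to\tau}}\Def\allr x\,\rel{f\,x},\qquad
N(x^\iota)\Def\neg\allr n\,\neg(x\approx n),\qquad
N(f^{\sigma\to\tau})\Def\forall x\,(N(x)\imp N(f\,x)).
\]
The axioms are $\rel{\pr 0}$, $\rel{\pr S}$ and the following, where $A$ is any formula of the signature:
\begin{align*}
\ax{ind^r}\quad&A(\pr 0)\imp\allr x\,(A(x)\imp A(\pr S\,x))\imp\allr x\,A(x)\\
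\ax{eq}\quad&t\approx u\qquad\text{when $t=u$ is reflexivity or a defining equation}\\
\ax{sub}\quad&x\approx y\imp t\approx u\imp(t\approx u)\{y/x\}\\
\ax{Snz^\approx}\quad&\neg(\pr S\,x\approx\pr 0)\\
\ax{ext^\approx}\quad&\forall x\,\neg\neg(f\,x\approx g\,x)\imp\neg\neg(f\approx g)\\
\ax{nat}\quad&\forall x^\iota N(x)\\
\ax{AC^\approx}\quad&\exists f\,\forall x\,\forall y\,\bigl(A(x,y)\imp\neg\forall x'\forall y'\,(A(x',y')\imp x'\approx x\imp y'\approx f\,x\imp\bot)\bigr).
\end{align*}

\subsection{The translation}

Call a formula \emph{extensional} if it is built with $\imp,\wedge,\forall$ from $\bot$ and formulas $\neg(t\approx u)$ and $N(t)$. Such formulas are negative. By $\ax{eq}$ and $\ax{sub}$, the relation $\approx$ is a congruence, and an induction on the extensional formula $A$ gives
\begin{equation}\label{leib}
\FCw\vdash x\approx y\imp A\imp A\{y/x\}.
\end{equation}
For a formula $A$ of $\FC$, let $A^N$ be the extensional formula obtained by replacing each $t\neq u$ with $\neg(t\approx u)$ and relativizing the quantifiers to $N$.

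\begin{lem}\label{translation}
If $\FC$ proves a closed formula $A$, then $\FCw$ proves $A^N$.
\end{lem}

\begin{proof}
The predicate $N$ is closed under application and every sort has a closed term. By the usual induction on derivations, it is therefore enough to prove $N(\pr c)$ for each constant $\pr c$, and the translations of the axioms.

We have $\rel n\imp N(n)$ at sort $\iota$. For extensional $A$, the hypotheses $A(\pr 0)$ and $\forall x(N(x)\imp A(x)\imp A(\pr S\,x))$ thus give $\allr n\,A(n)$ by $\ax{ind^r}$, and then $\forall x(N(x)\imp A(x))$ by~\eqref{leib}. This proves the translation of induction. The formulas $N(\pr 0)$ and $N(\pr S)$ follow from $\rel{\pr 0}$ and $\rel{\pr S}$. The formulas $N(\pr k)$, $N(\pr s)$ and $N(\pr{rec})$ follow from $\ax{eq}$ and~\eqref{leib}, the last by induction on $z$ in $N(\pr{rec}\,x\,y\,z)$.

The translations of the equations, of $\pr S\,x\neq\pr 0$ and of the Leibniz scheme follow from $\ax{eq}$, $\ax{Snz^\approx}$ and~\eqref{leib}. Since $\ax{nat}$ implies $\forall x^\sigma N(x)$ at every sort, $\ax{ext}^N$ follows from $\ax{ext^\approx}$.

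For $\ax{AC}^N$, apply $\ax{AC^\approx}$ to the extensional formula $B(x,y)\Def N(y)\wedge A^N(x,y)$. By~\eqref{leib}, the resulting $f$ satisfies $\forall x\forall y\,(B(x,y)\imp B(x,f\,x))$. The premise of $\ax{AC}^N$ gives $\exists y\,B(x,y)$ whenever $N(x)$. Hence $N(f)$ and $\forall x(N(x)\imp A^N(x,f\,x))$.
\end{proof}

\section{Syntax and semantics of programs}

Our programs will run both in typed models and on Krivine's untyped machine. We first isolate the properties that we need, and then check them in the two settings.

\subsection{Admissible structures}

The types are $T,U::=I\mid 0\mid T\to U\mid T\times U$, where $I$ is the type of natural numbers and $0$ is the type of realizers of $\bot$. By a \emph{program} we mean a simply typed $\lambda$-term over the PCF-definable constants
\[
\num 0:I,\qquad\pr{succ}:I\to I,\qquad\ifl:I\to I\to T\to T\to T,\qquad\pr Y:(T\to T)\to T.
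\]
We put $\num{n+1}=\pr{succ}\,\num n$.

\begin{defi}[Structure]
A structure consists of a set $E_T$ with an equivalence relation $\simeq$ for each type $T$, a subset $\Bo\subseteq E_0$ closed under $\simeq$, and a compositional interpretation in $E_T$ of the closed programs of type $T$ with parameters in these sets. We require that $a\simeq b$ imply $a\,c\simeq b\,c$, and that
\[
(\lambda x.M)\,a\simeq M\{a/x\},\qquad \pr Y\,a\simeq a\,(\pr Y\,a),\qquad
\ifl\,\num m\,\num n\,a\,b\simeq\begin{cases}a&\text{if }m<n,\\ b&\text{otherwise.}\end{cases}
\]
\end{defi}

Thus only weak head reduction is assumed to be sound. We define an equality test and a storage operator for sequences:
\[
\ife\Def\lambda m\,n\,a\,b.\,\ifl\,m\,n\,b\,(\ifl\,n\,m\,b\,a),\qquad
\st\Def\lambda g\,x.\,\pr Y\bigl(\lambda r\,i.\,\ifl\,i\,x\,(r\,(\pr{succ}\,i))\,(g\,i)\bigr)\,\num 0.
\]
In every structure, $\st\,g\,\num n\simeq g\,\num n$.

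\begin{defi}[Admissibility]
A structure is admissible if the following hold at every type $T$.
\begin{description}
\item[(Seq)] For each sequence $(a_n)_{n\in\NN}$ in $E_T$ there is $\psi\in E_{I\to T}$ with $\psi\,\num n\simeq a_n$ for all $n$, and with this property: whenever $\phi\,(\st\,\psi)\in\Bo$, there is $m$ such that $\phi\,(\st\,\zeta)\in\Bo$ for every $\zeta$ satisfying $\zeta\,\num n\simeq a_n$ for all $n<m$.
\item[(Count)] There are subsets $(O_n)_{n\in\NN}$ of $E_T$ such that, for each $\phi\in E_{T\to0}$, the set $\{a\mid\phi\,a\in\Bo\}$ is a union of some of the $O_n$.
\end{description}
\end{defi}

\subsection{Categories of continuations}\label{models}

Let $R^{\mathcal C}$ be a category of continuations that is a model of call-by-name $\mu$PCF~\cite[Section 2]{Blot}. The potential realizers of type $T$ are the elements of $E_T=R^{\mathcal C}(\mathbf 1,[T]\parr[I])$. They are written as terms of type $T$ with a free $\mu$-variable $\kappa:I$, through which a result can be output. A \emph{pole} is a set $\pole\subseteq R^{\mathcal C}(\mathbf 1,[I])$. It determines a structure in which $\simeq$ is equality and
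\[
\Bo=\{z\in E_0\mid\mu\kappa.z\in\pole\}.
\]
We call the model \emph{continuous} if it satisfies three conditions:
\begin{itemize}
\item the homsets between types are pointed $\omega$-algebraic cpos, the term constructions are continuous, and $\pr Y$ is the least fixed point operator;
\item $R^{\mathcal C}(\mathbf 1,[I])$ is the flat domain of natural numbers;
\item for each sequence $(a_n)$ in $E_T$ there is $\psi$ with $\psi\,\num n=a_n$ for all $n$.
\end{itemize}
The intended model of~\cite{Blot}, unbracketed Hyland--Ong games, is continuous; see~\cite{HO,Laird} and~\cite[Section 3.3.3]{Blot}. Its compact strategies are those with a finite view function, and there are countably many of them at each type.

\begin{lem}\label{cpo}
In a continuous model, every pole consisting of numerals gives an admissible structure.
\end{lem}

\begin{proof}
The set $\Bo$ is Scott-open, and so is each $\{a\mid\phi\,a\in\Bo\}$. For (Count), take as $O_n$ the upper sets of the compact elements of $E_T$.

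For (Seq), take any $\psi$ with $\psi\,\num n=a_n$ for all $n$. Let $\st_m$ be $\st$ with $\pr Y$ replaced by its $m$-th approximant. After $\beta$-reduction, $\st_m\,g$ mentions $g$ only through $g\,\num 0,\dots,g\,\num{m-1}$. If $\phi\,(\st\,\psi)\in\Bo$, then $\phi\,(\st_m\,\psi)\in\Bo$ for some $m$. If $\zeta$ agrees with $\psi$ on the numerals below $m$, then $\st_m\,\psi=\st_m\,\zeta\sqsubseteq\st\,\zeta$, so $\phi\,(\st\,\zeta)\in\Bo$.
\end{proof}

\begin{rem}
Condition (Count) has no counterpart in~\cite{Blot}, while (Seq) is implied by the two assumptions made there, sequence internalization and continuity. The second of these has to be weakened in any case. As printed, it asks for $\mu\kappa.\phi\,\zeta=\mu\kappa.\phi\,\psi$ whenever $\zeta$ and $\psi$ share a long enough prefix, even if the result is undefined. Taking $\psi=\lambda n.\num 0$, and for $\phi$ a search that outputs the first position with a nonzero entry, this identifies all sufficiently large numerals.
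\end{rem}

\subsection{The BBC algebra}\label{bbc}

We recall the algebra of~\cite[Section 1]{KrivineBar}. Its set of terms $\Lambda$ is generated by application from the constants $\pr B,\pr C,\pr I,\pr K,\pr W,\pr{cc},\pr A,\pr p,\pr q_0,\dots,\pr q_l$, and from a constant $\bigwedge_i\xi_i$ for each sequence of terms not containing $\pr p,\vec{\pr q}$. A stack is a finite list of terms, and $\pi_0$ is the empty stack. Processes $\xi\star\pi$ are executed by the deterministic rules
\begin{gather*}
\xi\eta\star\pi\succ\xi\star\eta\cdot\pi,\qquad
\pr I\star\xi\cdot\pi\succ\xi\star\pi,\qquad
\pr K\star\xi\cdot\eta\cdot\pi\succ\xi\star\pi,\qquad
\pr W\star\xi\cdot\eta\cdot\pi\succ\xi\star\eta\cdot\eta\cdot\pi,\\
\pr B\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi\star\eta\zeta\cdot\pi,\qquad
\pr C\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi\star\zeta\cdot\eta\cdot\pi,\\
\pr{cc}\star\xi\cdot\pi\succ\xi\star\pr k_\pi\cdot\pi,\qquad
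\pr A\star\xi\cdot\pi\succ\xi\star\pi_0,\qquad
\textstyle\bigwedge_i\xi_i\star\num n\cdot\pi\succ\xi_n\star\pi.
\end{gather*}
Here $\num n$ is the Church numeral $\pr{succ}^n(\pr K\,\pr I)$, for a fixed combinator $\pr{succ}$. The continuation $\pr k_\pi$ is an applicative combination of constants and entries of $\pi$, whose shape depends only on the length of $\pi$. The pole $\pole$ is the set of processes that reach some $\pr p\star\pi$. A \emph{closed $\lambda_c$-term} is a term built from $\pr B,\pr C,\pr I,\pr K,\pr W,\pr{cc}$ alone.

We use three facts from~\cite{KrivineII,KrivineBar}. First, $\lambda$-terms can be compiled to combinators so that $\lambda x.M\star\xi\cdot\pi\succ M\{\xi/x\}\star\pi$. Second, Turing's combinator implements $\pr Y$, and a closed $\lambda$-term implements $\ifl$. Third, $\xi\star\pi_0\in\pole$ implies $\xi\star\pi\in\pole$ for every $\pi$. We obtain a structure by taking $E_T=\Lambda$ for all $T$ and
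\[
\Bo=\{\xi\mid\forall\pi\ \xi\star\pi\in\pole\},\qquad
\xi\simeq\eta\iff\forall\pi\,(\xi\star\pi\in\pole\Leftrightarrow\eta\star\pi\in\pole).
\]

\begin{lem}\label{bbcadm}
The BBC algebra is admissible.
\end{lem}

\begin{proof}
Condition (Seq) is a small variant of the continuity theorem of~\cite{KrivineBar}, and we adapt its proof. Given $(\xi_n)$, let $\eta=\bigwedge_n(\lambda\pr p\,\vec{\pr q}.\,\xi_n)$ and $\psi=\pr C\,(\cdots\pr C\,(\pr C\,\eta\,\pr p)\,\pr q_0\cdots)\,\pr q_l$. Then $\psi\star\num n\cdot\pi\succ\xi_n\star\pi$, and $\psi\star\pi\notin\pole$ if $\pi$ does not begin with a numeral.

Let $Q(x)$ be a process written with an extra variable $x$, which does not occur inside the constants $\bigwedge$. We claim that if $Q(\psi)\in\pole$, then there is $m$ such that $Q(\zeta)\in\pole$ whenever $\zeta\,\num n\simeq\xi_n$ for all $n<m$. We argue by induction on the length of the execution of $Q(\psi)$. The claim is clear if the head term of $Q(x)$ is $\pr p$. If the head term is neither $\pr p$ nor $x$, then the rule used in the first step applies to $Q(x)$ itself, because no numeral contains $\psi$. The induction hypothesis applies to the reduct. If the head term is $x$, then $Q(x)=x\star\num n\cdot\pi(x)$ for some $n$, and $\xi_n\star\pi(\psi)$ has a shorter execution. Take the bound for this process and increase it beyond $n$. This proves the claim, and (Seq) is the case $Q(x)=\phi\,(\st\,x)\star\pi_0$.

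For (Count), consider the finite patterns $\theta::=*\mid c\mid\theta\,\theta\mid\bigwedge(\theta_0,\dots,\theta_{j-1})$, where $c$ is a constant other than a $\bigwedge$. Every term matches $*$, constants and applications match in the obvious way, and $\bigwedge_i\xi_i$ matches the last pattern if $\xi_i$ matches $\theta_i$ for all $i<j$. The sets of terms matching a pattern generate a topology on $\Lambda$ with a countable base. Processes are finite tuples of terms, and we give them the sum of the product topologies. Application is continuous and numerals are isolated points, so each execution rule is a continuous map with an open domain. The processes $\pr p\star\pi$ form an open set, and therefore $\pole$ is open. Hence $\{\xi\mid\phi\,\xi\in\Bo\}=\{\xi\mid\phi\star\xi\cdot\pi_0\in\pole\}$ is open, and the countable base provides the $O_n$.
\end{proof}

\section{A program for the axiom of choice}

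In this section we fix an admissible structure. We define the realizers of weak equality and the operations on them, and then we give the choice program and prove it correct.

\subsection{Promises}

Let $P\Def I\to0\to0$. An element $s\in E_P$ is read as a stream of checks: $s\,\num m\,z$ either aborts successfully or continues with $z$. Define
\begin{align*}
\Box1&\Def\{s\in E_P\mid s\,\num m\,z\in\Bo\text{ for all }m\in\NN\text{ and all }z\in\Bo\},\\
\Box0&\Def\{s\in\Box1\mid\text{for all sufficiently large }m,\ s\,\num m\,z\in\Bo\text{ for all }z\in E_0\}.
\end{align*}
For a statement $\alpha$ of the metatheory, the set $\Box\alpha$ of \emph{promises} of $\alpha$ is $\Box1$ if $\alpha$ is true and $\Box0$ otherwise. These sets are closed under $\simeq$, and $\Box\alpha\subseteq\Box\beta$ if $\alpha$ implies $\beta$. We use the following programs:
\begin{align*}
\pr{tick}&\Def\lambda m\,z.\,z\qquad\qquad\pr{conj}\Def\lambda s\,s'\,m\,z.\,s\,m\,(s'\,m\,z)\\
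\pr{sweep}&\Def\lambda e.\,\pr Y\Bigl(\lambda r\,m\,n.\,e\,n\,m\,\bigl(\ifl\,n\,m\,(r\,m\,(\pr{succ}\,n))\,(r\,(\pr{succ}\,m)\,\num0)\bigr)\Bigr)\,\num0\,\num0\\
\pr{run}&\Def\lambda s.\,\pr{sweep}\,(\lambda n.s)\\
\pr{neg}&\Def\lambda k\,m\,z.\,k\,\bigl(\st\,(\lambda i.\,\ifl\,i\,m\,(\lambda w.w)\,(\lambda w.z))\bigr).
\end{align*}
The program $\pr{neg}\,k\,\num m\,z$ gives $k$ a promise that lasts for $m$ checks and then jumps to $z$.

\begin{lem}\label{promises}\leavevmode
\begin{enumerate}
\item $\pr{tick}\in\Box1$. If $s\in\Box\alpha$ and $s'\in\Box\beta$, then $\pr{conj}\,s\,s'\in\Box(\alpha\wedge\beta)$.
\item If $e\,\num n\in\Box1$ for all $n$ and $e\,\num n\in\Box0$ for some $n$, then $\pr{sweep}\,e\in\Bo$. In particular, $\pr{run}$ maps $\Box0$ into $\Bo$.
\item There is an element $\gen\in\Box1$ such that $\pr{neg}\,k\in\Box(k\,\gen\notin\Bo)$ for every $k$ that maps $\Box0$ into $\Bo$.
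\item If $k$ maps $\Box\alpha$ into $\Bo$, then $\pr{neg}\,k\in\Box\neg\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows directly from the definitions.

(2) Order the pairs $(m,n)$ with $n\le m$ lexicographically; the order type is $\omega$. If $r$ is the fixed point in $\pr{sweep}\,e$, then $r\,\num m\,\num n\simeq e\,\num n\,\num m\,z$, where $z\simeq r\,\num{m'}\,\num{n'}$ for the next pair $(m',n')$. Choose $n$ with $e\,\num n\in\Box0$. For $m$ large enough, $r\,\num m\,\num n\in\Bo$. Since every $e\,\num i$ is in $\Box1$, membership in $\Bo$ passes from each pair to the preceding one, and so reaches $(0,0)$.

(3) Apply (Seq) to the constant sequence $\lambda w.w$ to get $\psi$, and put $\gen=\st\,\psi\in\Box1$. We have $\pr{neg}\,k\,\num m\,z\simeq k\,(\st\,\zeta)$, where $\zeta\,\num i\simeq\lambda w.w$ for $i<m$ and $\zeta\,\num i\simeq\lambda w.z$ for $i\ge m$. If $z\in\Bo$ then $\st\,\zeta\in\Box0$, which shows that $\pr{neg}\,k\in\Box1$. If moreover $k\,\gen\in\Bo$, then (Seq) gives $k\,(\st\,\zeta)\in\Bo$ for all large $m$ and all $z$, so $\pr{neg}\,k\in\Box0$.

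(4) Since $\Box0\subseteq\Box\alpha$, part (3) applies. If $\alpha$ is true then $k\,\gen\in\Bo$.
\end{proof}

\subsection{The choice operator}

Fix a type $T$. The program keeps a table whose entries are either empty or hold an element of $E_T$ and a promise. Entries have type $P\to(T\to P\to P)\to P$, and we write
\[
\pr{none}\Def\lambda c\,d.\,c,\qquad\pr{some}\Def\lambda a\,s\,c\,d.\,d\,a\,s,\qquad
g[n\mapsto e]\Def\st\,(\lambda i.\,\ife\,i\,n\,e\,(g\,i)).
\]
The operator $\pr{choice}:((T\to(T\to P\to0)\to0)\to0)\to0$ is
\[
\pr{choice}\Def\lambda v.\,\pr Y\bigl(\lambda r\,g.\,v\,(\lambda a\,k.\,\pr{sweep}\,(\lambda n.\,L))\bigr)\,\bigl(\st\,(\lambda i.\pr{none})\bigr),
\]
where
\[
L\Def g\,n\ \bigl(\pr{neg}\,(\lambda s.\,r\,(g[n\mapsto\pr{some}\,a\,s]))\bigr)\ \bigl(\lambda a'\,s'.\,\pr{conj}\,s'\,(\pr{neg}\,(k\,a'))\bigr).
\]
When $v$ presents a realizer $a$ and a continuation $k$, the program visits every position of the table with increasing time limits. At an empty position it stores $a$ and restarts $v$. At a position holding $a'$ it checks the stored promise and offers $a'$ to $k$.

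Let $X$ and $Y\neq\emptyset$ be sets, and let $F(x,y)\subseteq E_T$ be arbitrary for $x\in X$ and $y\in Y$. For $f:X\to Y$ and $x\in X$, put
\begin{align*}
K_f(x)&\Def\{k\mid k\,a\,s\in\Bo\text{ for all }x',y',\ a\in F(x',y')\text{ and }s\in\Box(x'=x\wedge y'=f(x))\},\\
H_f&\Def\{h\mid h\,a\,k\in\Bo\text{ for all }x,y,\ a\in F(x,y)\text{ and }k\in K_f(x)\}.
\end{align*}

\begin{thm}\label{choice}
If $v\,h\in\Bo$ for all $f:X\to Y$ and all $h\in H_f$, then $\pr{choice}\,v\in\Bo$.
\end{thm}

\begin{proof}
Let $r$ be the fixed point in $\pr{choice}\,v$, let $W=\bigcup_{x,y}F(x,y)$, and let $(O_n)$ be given by (Count) at type $T$. Suppose that $\pr{choice}\,v\notin\Bo$.

\emph{A maximal table.} A \emph{table} is a partial function $p$ on $\NN$ whose values $p(n)=(a,s)$ satisfy $a\in W$ and $s\in\Box(a\in O_n)$. Put $\hat p_n=\pr{some}\,a\,s$ if $p(n)=(a,s)$, and $\hat p_n=\pr{none}$ if $n\notin\dom p$. An element $g$ \emph{represents} $p$ if $g=\st\,\zeta$ for some $\zeta$ with $\zeta\,\num n\simeq\hat p_n$ for all $n$. Call $p$ \emph{bad} if $r\,g\notin\Bo$ for some $g$ representing it. By assumption the empty table is bad.

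The union $p$ of a nonempty chain of bad tables is bad. To see this, let $\psi$ be given by (Seq) for $(\hat p_n)$, so that $\st\,\psi$ represents $p$. If $r\,(\st\,\psi)\in\Bo$, then (Seq) provides a bound $m$. Some table $q$ of the chain agrees with $p$ below $m$. Then $r\,g\in\Bo$ for every $g$ representing $q$, which is impossible because $q$ is bad.

By Zorn's lemma there is a maximal bad table $p$. Fix $g$ representing $p$ with $r\,g\notin\Bo$. By maximality,
\begin{equation}\label{max}
r\,(g[\num n\mapsto\pr{some}\,a\,s])\in\Bo\qquad\text{whenever }n\notin\dom p,\ a\in W\text{ and }s\in\Box(a\in O_n).
\end{equation}

\emph{The choice function.} Let
\[
C\Def\{a\in E_T\mid\forall n\,(a\in O_n\imp n\in\dom p)\}.
\]
Choose $f:X\to Y$ such that $F(x,f(x))$ meets $C$ whenever $F(x,y)$ meets $C$ for some $y$. We have $r\,g\simeq v\,h$, where $h=\lambda a\,k.\,\pr{sweep}\,(\lambda n.L)$. We shall prove $h\in H_f$, which contradicts $r\,g\notin\Bo$.

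\emph{The checks.} Let $a\in F(x,y)$ and $k\in K_f(x)$, and put $e=\lambda n.L$, so that $h\,a\,k\simeq\pr{sweep}\,e$. By~\eqref{max} and Lemma~\ref{promises}(4),
\begin{equation}\label{empty}
e\,\num n\in\Box(a\notin O_n)\qquad\text{if }n\notin\dom p.
\end{equation}
If $p(n)=(a_n,s_n)$, then $a_n\in W$, so $k\,a_n$ maps $\Box0$ into $\Bo$. By parts (1) and (3) of Lemma~\ref{promises},
\begin{equation}\label{full}
e\,\num n\in\Box(a_n\in O_n\wedge k\,a_n\,\gen\notin\Bo)\qquad\text{if }n\in\dom p.
\end{equation}
In particular every $e\,\num n$ is in $\Box1$. By Lemma~\ref{promises}(2), it remains to find one $n$ for which the promised statement is false.

If $a\notin C$, then $a\in O_n$ for some $n\notin\dom p$, and the statement in~\eqref{empty} is false. If $a\in C$, then by the choice of $f$ there is $b\in F(x,f(x))\cap C$. Since $\gen\in\Box1$ and $k\in K_f(x)$, we have $k\,b\,\gen\in\Bo$. Applying (Count) to $\lambda a'.\,k\,a'\,\gen$, we find $n$ with
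\[
b\in O_n\subseteq\{a'\mid k\,a'\,\gen\in\Bo\}.
\]
Then $n\in\dom p$ because $b\in C$, and the inclusion shows that the statement in~\eqref{full} is false.
\end{proof}

The sets $X$, $Y$, $F(x,y)$ and $O_n$ occur only in the proof. The program depends on nothing but the type $T$, and that only through its type annotations.

\section{A realizability model for full choice in finite types}

We now fix a continuous model of $\mu$PCF and a pole consisting of numerals. We define the truth values, prove adequacy for $\FCw$, and extract programs from proofs.

\subsection{The realizability relation}

Individuals are interpreted in the full type structure $\mathcal M$, where $\iota^{\mathcal M}=\NN$ and $(\sigma\to\tau)^{\mathcal M}$ is the set of all functions from $\sigma^{\mathcal M}$ to $\tau^{\mathcal M}$. A closed formula $A$ with parameters in $\mathcal M$ has a type $A^*$ and a truth value $|A|\subseteq E_{A^*}$. As in~\cite{Blot}, we take $\bot^*=0$ and $\rel{t^\iota}^*=I$, we read $\imp$ and $\wedge$ as $\to$ and $\times$, and we erase quantifiers. The set $\Bo$ is that of Section~\ref{models}, and
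\begin{align*}
|\rel n|&=\{\num n\},&|A\imp B|&=\{\phi\mid\forall\psi\in|A|,\ \phi\,\psi\in|B|\},\\
|\forall x^\sigma A|&=\textstyle\bigcap_{d\in\sigma^{\mathcal M}}|A\{d/x\}|,&|A\wedge B|&=\{\phi\mid\pi_1\phi\in|A|\text{ and }\pi_2\phi\in|B|\}.
\end{align*}
The new predicate has type $P$ and truth value
\[
|d\approx d'|\Def\Box(d=d').
\]
Further positive predicates may be given arbitrary types and truth values, and negative ones are interpreted as in~\cite{Blot}.

\begin{rem}
Relativizing all quantifiers to $\rel\cdot$, as is done in~\cite{Blot}, cannot interpret $\ax{AC}$. That axiom proves $\exists G\,\forall f\,(G\,f=\pr0\Leftrightarrow\forall n\,f\,n=\pr0)$. For the empty pole, a relativized formula has a realizer exactly when it is true with quantifiers ranging over the $d$ such that $|\rel d|\neq\emptyset$. We would thus get such a $G$ and some $\phi\in|\rel G|$, a set that does not depend on the pole. Now apply (Seq), for the pole $\{\num0\}$, to the constant sequence $\num0$ and to $\lambda g.[\kappa]\,\phi\,g$. It shows that $G$ vanishes on a realized nonzero function, a contradiction.
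\end{rem}

\subsection{Adequacy}

We rely on the following results of~\cite[Sections 3.3.1 and 3.3.2]{Blot}, which hold for every pole and use no continuity assumption. If each axiom of a theory is assigned a closed term that realizes it, then the $\lambda\mu$-term $\mathfrak p^*$ associated with a proof $\mathfrak p$ of a closed formula $A$ belongs to $|A|$. Moreover $\num0$, $\pr{succ}$ and G\"odel's recursor realize $\rel{\pr0}$, $\rel{\pr S}$ and $\ax{ind^r}$.

\begin{lem}\label{adequacy}
The remaining axioms of $\FCw$ are realized by the following programs:
\begin{gather*}
\ax{eq}:\ \pr{tick}\qquad\ax{sub}:\ \pr{conj}\qquad\ax{Snz^\approx}:\ \pr{run}\qquad\ax{ext^\approx}:\ \lambda x.x\\
\ax{nat}:\ \lambda k.\,\pr{sweep}\,(\lambda n.\,\pr{neg}\,(k\,n))\\
\ax{AC^\approx}:\ \lambda v.\,\pr{choice}\,\bigl(\lambda h.\,v\,(\lambda a\,k.\,h\,a\,(\lambda a'\,s.\,k\,a'\,s\,s))\bigr).
\end{gather*}
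\end{lem}

\begin{proof}
The first three follow from Lemma~\ref{promises}(1) and (2). For $\ax{ext^\approx}$, given $f$ and $g$ there is $d$ such that $f(d)=g(d)$ if and only if $f=g$. The truth value of the conclusion is then one of the sets whose intersection is the truth value of the premise.

For $\ax{nat}$, let $d\in\NN$ and $k\in|\allr n\,\neg(d\approx n)|$. Lemma~\ref{promises}(4) gives $\pr{neg}\,(k\,\num n)\in\Box(d\neq n)$ for all $n$, and Lemma~\ref{promises}(2) applies.

For $\ax{AC^\approx}$, fix values for the parameters of $A$, and take $X=\sigma^{\mathcal M}$, $Y=\tau^{\mathcal M}$ and $F(x,y)=|A(x,y)|$. Write the axiom as $\neg\forall f\,\neg B(f)$ and let $v\in|\forall f\,\neg B(f)|$. Suppose that $k$ realizes $\forall x'\forall y'(A(x',y')\imp x'\approx x\imp y'\approx f\,x\imp\bot)$. Since $\Box(\alpha\wedge\beta)=\Box\alpha\cap\Box\beta$, the element $\lambda a'\,s.\,k\,a'\,s\,s$ is in $K_f(x)$. Hence for $h\in H_f$, the argument passed to $v$ realizes $B(f)$. This is the hypothesis of Theorem~\ref{choice}, which applies by Lemma~\ref{cpo}.
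\end{proof}

\subsection{Extraction}

For an individual $t$ with free variables among $x^\sigma,y^\iota$, we write $t(d,n)$ for its value in $\mathcal M$ at $x=d$ and $y=n$.

\begin{thm}\label{extraction}
Suppose we are given a proof of the closed formula $\forall x^\sigma\exists y^\iota\,(t=_\tau u)$, either
\begin{enumerate}
\item in $\FC$, with $\tau=\iota$, or
\item in $\PA+\ax{AC}$, with $\tau$ arbitrary.
\end{enumerate}
Then we can extract a closed $\mu$PCF term $M$ with the following property. In every continuous model, for every $d\in\sigma^{\mathcal M}$ and every $\phi\in|\rel d|$ not depending on $\kappa$, there is $n\in\NN$ such that $M\,\phi=\num n$ and $t(d,n)=u(d,n)$.
\end{thm}

\begin{proof}
(1) The theory $\FCw$ proves $\rel x\imp N(x)$, directly if $\sigma=\iota$ and by $\ax{nat}$ in general. So Lemma~\ref{translation} and~\eqref{leib} give a proof $\mathfrak p$ in $\FCw$ of $\allr x\,\neg\allr y\,\neg(t\approx u)$. Let $t^*$ and $u^*$ be $t$ and $u$ read as terms of system~T. Each constant $\pr c$, read in this way, realizes $\rel{\pr c}$. Hence $t^*\{\phi/x,\num n/y\}=\num{t(d,n)}$, and similarly for $u$. Put
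\[
K\Def\lambda y\,s.\,\ife\,t^*\,u^*\,([\kappa]\,y)\,(\pr{run}\,s),\qquad M\Def\lambda x.\,\mu\kappa.\,\mathfrak p^*\,x\,K.
\]
Following~\cite{Blot}, we take the set of witnesses as the pole: $\pole=\{\num n\mid t(d,n)=u(d,n)\}$. Let $s\in\Box(t(d,n)=u(d,n))$. If the equation holds, then $K\{\phi/x\}\,\num n\,s=[\kappa]\,\num n$, which is in $\Bo$ because $\mu\kappa.[\kappa]\,\num n=\num n$. Otherwise $s\in\Box0$ and $K\{\phi/x\}\,\num n\,s=\pr{run}\,s\in\Bo$. Thus $K\{\phi/x\}$ realizes $\allr y\,\neg(t\approx u)\{d/x\}$, and adequacy gives $M\,\phi\in\pole$.

(2) We reduce to (1) by attaching a syntactic code to every function, in the manner of normalization by evaluation. Put $\iota^\circ=\iota$ and $(\rho\to\rho')^\circ=\iota\to\rho^\circ\to\rho'^\circ$. For $f$ of the latter sort, write $f\cdot e=f\,1\,e$ and $\pr{code}\,f=f\,\pr0\cdots\pr0$, with zeros of the appropriate sorts. There is a term $\pr{pack}$ of system~T such that $\pr{code}\,(\pr{pack}\,c\,g)=c$ and $(\pr{pack}\,c\,g)\cdot e=g\,e$.

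Codes are G\"odel numbers $\ulcorner\cdot\urcorner$ of individuals that may contain $x$ and a new symbol $?$ of each sort. We write $c\bullet c'$ for the code of an application. At sort $\iota$, let $\pr{code}\,n$ be the code of $\pr S^n\pr0$. Put
\[
\pr0^\circ=\pr0,\qquad\pr S^\circ=\pr{pack}\,\ulcorner\pr S\urcorner\,\pr S,\qquad
\pr k^\circ=\pr{pack}\,\ulcorner\pr k\urcorner\,\bigl(\lambda e.\,\pr{pack}\,(\ulcorner\pr k\urcorner\bullet\pr{code}\,e)\,(\lambda e'.e)\bigr).
\]
Define $\pr s^\circ$ and $\pr{rec}^\circ$ likewise: a partial application records the codes of its arguments, and a full application follows the defining equations with $\cdot$ as application. This translation sends the axioms of $\PA+\ax{AC}$ to theorems of $\FC$, a choice function $g$ being represented by $\pr{pack}\,\pr0\,g$. So $\FC$ proves $\forall x^{\sigma^\circ}\exists y\,(\pr{code}\,t^\circ=\pr{code}\,u^\circ)$.

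Define terms ${\uparrow}:\iota\to\rho\to\rho^\circ$ and ${\downarrow}:\rho^\circ\to\rho$ by ${\uparrow}\,c\,n={\downarrow}\,n=n$ at sort $\iota$, and at higher sorts by
\[
{\uparrow}\,c\,g=\pr{pack}\,c\,\bigl(\lambda e.\,{\uparrow}\,(c\bullet\pr{code}\,e)\,(g\,({\downarrow}e))\bigr),\qquad
{\downarrow}f=\lambda e.\,{\downarrow}\bigl(f\cdot({\uparrow}\,\ulcorner?\urcorner\,e)\bigr).
\]
Substitute ${\uparrow}\,\ulcorner x\urcorner\,x$ for $x^{\sigma^\circ}$ and apply (1). It remains to check that at $x=d$ and $y=n$, equality of the two codes implies $t(d,n)=u(d,n)$.

Call a code \emph{correct} for $g\in\rho^{\mathcal M}$ if it codes an individual of sort $\rho$ that either contains $?$ or has value $g$ at $x=d$. Let $\lhd$ be equality at sort $\iota$. At higher sorts, let $g\lhd f$ mean that $\pr{code}\,f$ is correct for $g$ and that $e\lhd e'$ implies $g\,e\lhd f\cdot e'$. A simultaneous induction on sorts shows that $g\lhd{\uparrow}\,c\,g$ when $c$ is correct for $g$, and that $g\lhd f$ implies ${\downarrow}f=g$. Each constant is related to its translation, so $t(d,n)\lhd t^\circ$ and $u(d,n)\lhd u^\circ$. Next, call every number \emph{pure}, and call $f$ pure if its code contains no $?$ and $f\cdot e$ is pure for every pure $e$. The translated constants are pure, and so is ${\uparrow}\,c\,g$ when $c$ contains no $?$. Thus $\pr{code}\,t^\circ$ and $\pr{code}\,u^\circ$ are codes of individuals without $?$, with values $t(d,n)$ and $u(d,n)$. If the codes are equal, so are the values.
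\end{proof}

For $\sigma=\iota$, computational adequacy of the game model~\cite{Laird} makes the conclusion syntactic: for each $m$, the term $M\,\num m$ evaluates to a witness. The restriction on $\tau$ in (1) is necessary. With $\ax{ext}$, an equation at sort $\iota\to\iota$ expresses ``if machine $x$ halts, then it halts within $y$ steps'', and no such $y$ is computable from $x$.

\section{The axiom of choice in set theory}

In this section we work with the BBC algebra of a ground model $\mathcal V$ of ZFC. We recall Krivine's interpretation, use promises to define an elementary extension of $\mathcal V$ inside the realizability model, and show with $\pr{choice}$ that this extension is the whole extensional universe.

\subsection{The realizability model}

The following material is from~\cite{KrivineII}; see also~\cite[Section 2]{KrivineAC}. The theory $\mathrm{ZF}_\varepsilon$ has a non-extensional membership $\eps$, whose negation $\neps$ is primitive. Its axioms are pairing, union, power set, infinity, and the schemes of comprehension, collection and induction, all stated for $\eps$, together with
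\[
a\in a'\leftrightarrow(\exists b\eps a')\,a=_\in b,\qquad a\subset a'\leftrightarrow(\forall b\eps a)\,b\in a'.
\]
Here $a=_\in b$ means $a\subset b\wedge b\subset a$. A formula of ZF is read with $\in$ and $=_\in$.

Each function definable in $\mathcal V$ has a function symbol, and these may occur in the schemes. Examples are the ordered pair $(a,x)$, the application $f(x)$, the truth value $\langle\Phi(\vec x)\rangle\in\{0,1\}$ of a formula in $\mathcal V$, and $\gimel X=X\times\Pi$, where $\Pi$ is the set of stacks.

A term $\xi$ realizes $a\neps b$ if $\xi\star\pi\in\pole$ whenever $(a,\pi)\in b$. The realizers of $\bot$ form the set $\Bo$, and $\forall$ is interpreted by intersection over $\mathcal V$. In the BBC algebra, the realizers of $A\to B$ are exactly the terms that map realizers of $A$ to realizers of $B$~\cite[Section 1]{KrivineBar}. We say that a formula is \emph{realized} if a closed $\lambda_c$-term realizes its universal closure. We use these facts:
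\begin{itemize}
\item The axioms of $\mathrm{ZF}_\varepsilon$ are realized, $\bot$ is not, and realized formulas are closed under classical deduction.
\item Implications between equations that hold in $\mathcal V$ are realized, with $=$ read as Leibniz equality. In particular the pairing symbol is injective.
\item The quantifier $\forall x^{\gimel X}$, interpreted by intersection over $X$, is equivalent to $(\forall x\eps\gimel X)$, by terms that do not depend on $X$.
\end{itemize}

\subsection{An elementary extension of the ground model}

In $\mathcal V$, let $\mathfrak d=\{(i,s\cdot\pi)\mid i\in\{0,1\},\ s\in\Box i,\ \pi\in\Pi\}$. The realizers of $\langle\Phi\rangle\neps\mathfrak d$ are the terms that map $\Box\Phi$ into $\Bo$. Define
\[
D[\Phi]\Def\neg(\langle\Phi\rangle\neps\mathfrak d),\qquad x\mE y\Def D[x\in y],\qquad x\approx y\Def D[x=y].
\]
The predicate $D$ plays the role of the ultrafilter of~\cite{KrivineStructure}, and the next lemma is \L o\'s's theorem for it.

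\begin{lem}\label{los}
If $\mathcal V\models\forall\vec x\,\Phi$, then $D[\Phi]$ is realized. For every formula $\Phi$ of ZF, the equivalence $D[\Phi]\leftrightarrow\Phi^{\mathrm E}$ is realized, where $\Phi^{\mathrm E}$ is $\Phi$ with $\in$ and $=$ replaced by $\mE$ and $\approx$.
\end{lem}

\begin{proof}
The term $\lambda k.\,k\,\pr{tick}$ proves the first claim. By Lemma~\ref{promises}, we also have the following realizers:
\begin{align*}
D[\Phi\to\Psi]\to D[\Phi]\to D[\Psi]&:\quad\lambda j\,j'\,k.\,j\,(\lambda s.\,j'\,(\lambda s'.\,k\,(\pr{conj}\,s\,s'))),\\
\neg D[\bot]&:\quad\lambda j.\,j\,\pr{run},\\
\neg D[\Phi]\to D[\neg\Phi]&:\quad\lambda j\,k.\,k\,(\pr{neg}\,(\lambda s.\,j\,(\lambda k'.\,k'\,s))).
\end{align*}
The identity realizes $\forall y\,D[\Phi]\to D[\forall y\,\Phi]$, since for all values of the other variables there is $y$ with $\langle\Phi\rangle=\langle\forall y\,\Phi\rangle$. Together with the first claim, these formulas imply that $D$ commutes with $\bot$, $\to$ and $\forall$. We conclude by induction on $\Phi$.
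\end{proof}

From now on we reason from the realized formulas. By Lemma~\ref{los}, the universe with $\mE$ and $\approx$ satisfies ZFC. In particular $\approx$ is a congruence for $\mE$, and $\mE$ is extensional up to $\approx$. Say that $w$ \emph{spans} $x$ if
\[
\forall y\,\bigl(y\mE x\leftrightarrow(\exists y'\eps w)\,y'\approx y\bigr).
\]

\begin{lem}\label{span}
It is realized that every $x$ is spanned by some $w$, and that every $w$ spans some $x$.
\end{lem}

\begin{proof}
Let $x_\emptyset$ be the function symbol for $x\cup\{\emptyset\}$. We first show that $\gimel(x_\emptyset)$ spans $x_\emptyset$. The term $\lambda k.\,k\,\pr{tick}$ realizes $\langle y\in X\rangle\neps\mathfrak d\to y\neps\gimel X$, so $y\eps\gimel X$ implies $y\mE X$. Conversely, define in $\mathcal V$ the function $r(x,y)$ to be $y$ if $y\in x_\emptyset$, and $\emptyset$ otherwise. The identity realizes $r(x,y)\eps\gimel(x_\emptyset)$, and $y\mE x_\emptyset$ implies $r(x,y)\approx y$ by Lemma~\ref{los}. It follows that $x$ is spanned by $\{y\eps\gimel(x_\emptyset)\mid y\mE x\}$, which exists by comprehension.

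For the second claim, let $X$ be the function of $w$ defined in $\mathcal V$ by $\{y\mid\exists\pi\,(y,\pi)\in w\}_\emptyset$. The identity realizes $y\neps\gimel X\to y\neps w$. Put
\[
Q(x)\Def(\exists x'\eps w)\,x'\approx x,\qquad A(x,y)\Def(y\approx1\leftrightarrow Q(x)).
\]
For each $w$ in $\mathcal V$, apply Theorem~\ref{choice} with this $X$, with $Y=\{0,1\}$, and with $F(x,y)$ the set of realizers of $A(x,y)$. The theorem applies by Lemma~\ref{bbcadm}, and shows that $\pr{choice}$ realizes
\[
\forall w\,\exists f\,\forall x^{\gimel X}\forall y^{\gimel2}\Bigl(A(x,y)\to\neg\forall x'^{\,\gimel X}\forall y'^{\,\gimel2}\bigl(A(x',y')\to\langle x'=x\wedge y'=f(x)\rangle\neps\mathfrak d\bigr)\Bigr).
\]
Take such an $f$, and let $x\eps\gimel X$. One of $A(x,0)$ and $A(x,1)$ holds. So there are $x'\approx x$ and $y'\approx f(x)$ with $A(x',y')$, and therefore $Q(x)\leftrightarrow f(x)\approx1$.

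Let $z$ be the value at $X$ and $f$ of the function symbol for $\{x\in X\mid f(x)=1\}$. By Lemma~\ref{los}, $Q(x)\leftrightarrow x\mE z$ for all $x\eps\gimel X$. Both sides are invariant under $\approx$, and each implies that $x$ is $\approx$-equivalent to an $\eps$-element of $\gimel X$. Hence the equivalence holds for all $x$, and $w$ spans $z$.
\end{proof}

\subsection{Adequacy for true sentences}

\begin{thm}\label{zfc}
In the BBC algebra, a sentence of ZF is realized by a closed $\lambda_c$-term if and only if it is true in the ground model. In particular, the axiom of choice is realized by a closed $\lambda_c$-term, and so is $V=L$ if the ground model satisfies it.
\end{thm}

\begin{proof}
We use Lemma~\ref{span} to construct an isomorphism between $(\in,=_\in)$ and $(\mE,\approx)$. This is a Mostowski collapse, as in~\cite{KrivineStructure}. We describe it by a relation because $\eps$ is not extensional.

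First, induction along $\mE$ is valid for $\approx$-invariant formulas. Suppose that such a formula $Q$ holds of $x_0$, and let $c$ be the transitive closure of $\{x_0\}$ in the sense of $\mE$. Take $w$ spanning $c$, and $z$ spanned by $\{y\eps w\mid Q(y)\}$. By foundation for $\mE$, the set $z$ has an $\mE$-minimal member $x$. Since $c$ is $\mE$-transitive, $Q$ holds of $x$ and of no $y\mE x$.

Call $r$ a \emph{simulation} if every $(a,x)\eps r$ satisfies
\begin{equation}\label{sim}
(\forall b\eps a)(\exists y\mE x)\,(b,y)\eps r\qquad\text{and}\qquad(\forall y\mE x)(\exists b\eps a)(\exists y'\approx y)\,(b,y')\eps r.
\end{equation}
Write $a\sim x$ if $(a,x)\eps r$ for some simulation $r$. The union of a set of simulations is a simulation. Adding to a simulation a pair $(a,x)$ that satisfies~\eqref{sim} also gives a simulation. In particular $a\sim x$ is $\approx$-invariant in $x$. We claim that
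\begin{equation}\label{fix}
a\sim x\ \leftrightarrow\ \bigl((\forall b\eps a)(\exists y\mE x)\,b\sim y\bigr)\wedge\bigl((\forall y\mE x)(\exists b\eps a)\,b\sim y\bigr).
\end{equation}
The implication from left to right follows from~\eqref{sim} and invariance. For the converse, take $w$ spanning $x$. By collection and comprehension, there is a set of simulations that witness the right-hand side for all $b\eps a$ and all $y\eps w$. Its union $r$ satisfies~\eqref{sim}, so we may add $(a,x)$ to it.

Every $a$ is related to some $x$, by $\eps$-induction. Indeed, suppose that every $b\eps a$ is related to some $y$. By collection and comprehension there is a set $w$ that contains such a $y$ for each $b\eps a$, and whose $\eps$-elements are all related to some $b\eps a$. By Lemma~\ref{span} it spans some $x$, and~\eqref{fix} gives $a\sim x$. In the same way, every $x$ is related to some $a$, by $\mE$-induction: take $w$ spanning $x$, and collect into $a$ elements related to the $\eps$-elements of $w$.

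Next we show by $\eps$-induction on $a$ that if $a\sim x$ and $a'\sim x'$, then $a=_\in a'\leftrightarrow x\approx x'$. The formula $a=_\in a'$ says that each $\eps$-element of either set is $=_\in$ to an $\eps$-element of the other. By~\eqref{fix} and the induction hypothesis for the $b\eps a$, this holds exactly when $x$ and $x'$ have the same $\mE$-members, that is, when $x\approx x'$. Using~\eqref{fix} for $a'\sim x'$, we also get $a\in a'\leftrightarrow x\mE x'$.

An induction on the formula $\Phi$ of ZF now gives $\Phi(\vec a)\leftrightarrow\Phi^{\mathrm E}(\vec x)$ whenever $\vec a\sim\vec x$. For a sentence $\Phi$, Lemma~\ref{los} therefore shows that $\Phi\leftrightarrow D[\Phi]$ is realized. If $\Phi$ is true in $\mathcal V$, then $D[\Phi]$ is realized, and so is $\Phi$. If $\Phi$ is false, then $\neg\Phi$ is realized, so $\Phi$ is not.
\end{proof}

\section*{Conclusion}

One sequential program gives computational content to the full axiom of choice, both in all finite types and in set theory. Beyond the continuity used for bar recursion, its correctness needs only a countability property of realizers, which games and the BBC algebra both have. Some assumption on the algebra is unavoidable, since there are realizability models in which $\mathbb R$ cannot be well-ordered~\cite{KrivineII}. Unlike the construction of~\cite{KrivineAC}, ours does not accommodate instructions that inspect the whole of a term.

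We make no claim about efficiency. The program backtracks with unbounded time limits, and the axiom $\ax{nat}$ is realized by a search. In set theory, the realizer of the axiom of choice is obtained by composing $\pr{choice}$ with the derivation in the proof of Theorem~\ref{zfc}, and is much longer than $\pr{choice}$ itself. It would be useful to find a demand-driven version of the operator, and to examine the programs that it extracts from proofs using ultrafilters or maximal ideals.

\end{document}
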